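\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathbb S}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{center}
{\bf Join decompositions along $\frac\pi2$-separated subsets\\
of Alexandrov spaces with curvature $\geq1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4mm

\noindent{\bf Abstract.} We show that an $n$-dimensional Alexandrov space $M$ with curvature $\geq1$ which contains $k$ points at mutual distances $\geq\frac\pi2$ is isometric to a join $X_1*\cdots*X_c*Y$ with $c\geq k-n-1$, where each $X_i$ is a topological sphere containing exactly $\dim X_i+2$ of the points. This extends a theorem of Su, Sun and Wang from the extremal value of $k$ to all $k$, and completes their classification in even dimensions. We deduce it from a maximal diameter theorem for arbitrary finite sets: if some finite subset of $M$ lies in no open ball of radius $\frac\pi2$, then $M$ has a join factor of radius $>\frac\pi2$.

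\setcounter{section}{-1}

\section{Introduction}

Let $\A^n(1)$ be the class of complete $n$-dimensional Alexandrov spaces with curvature $\geq1$, with or without boundary, and let $\Sp^n$ be the unit sphere. A subset of $M\in\A^n(1)$ is {\it $\frac\pi2$-separated} if its points are at mutual distances $\geq\frac\pi2$. The basic bounds for such subsets are as follows. The first of them underlies Perelman's Morse theory ([P]).

\begin{theorem}[cf. {[GW]}; see {[SSW1]} for proofs]\label{basic}
Let $Q$ be a $\frac\pi2$-separated set of $k$ points in $M\in\A^n(1)$.

\noindent{\rm(i)} If all mutual distances in $Q$ are $>\frac\pi2$, then $k\leq n+2$.

\noindent{\rm(ii)} In general $k\leq 2n+2$, and equality forces $M$ to be isometric to $\Sp^n$.
\end{theorem}

In case (i) with $k\geq2$, Grove and Wilhelm ([GW]) proved that $M$ is homeomorphic to a join $\Sp^{k-2}*N$, and isometric to one if all the distances equal $\arccos(\frac{-1}{k-1})$. Su, Sun and Wang found an extremal problem lying between (i) and (ii).

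\begin{theorem}[{[SSW1, Theorem B and Corollary C]}]\label{ssw}
Let $Q$ be a $\frac\pi2$-separated set of $k$ points in $M\in\A^n(1)$, no two of them at distance $\pi$. Then $k\leq\lfloor\frac32(n+1)\rfloor$. In case of equality:

\noindent{\rm(i)} for $n=2l-1$, $M$ is a join $S^1_1*\cdots*S^1_l$ of circles of lengths $\geq\frac{3\pi}2$;

\noindent{\rm(ii)} for $n=2l$, either $M=S^1_1*\cdots*S^1_{l-1}*N$ with $N\in\A^2(1)$, or $M$ contains an isometric copy of $\{q\}*S^1_1*\cdots*S^1_l$, which is all of $M$ if $\partial M\neq\emptyset$;

\noindent{\rm(iii)} if $M$ is a closed Riemannian manifold and $n>2$, then $M=\Sp^n$.
\end{theorem}

This gives no information on $M$ for $n+2\leq k<\lfloor\frac32(n+1)\rfloor$, and the second alternative in (ii) describes only a part of $M$. For $M=\Sp^n$, on the other hand, all values of $k$ are understood: $Q$ falls into mutually orthogonal simplices (cf. Rankin [Ra] and Kuperberg [Ku]). We will prove that such a decomposition exists in every $M\in\A^n(1)$, and that $M$ itself splits accordingly.

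We use the following conventions. $\A^1(1)$ consists of arcs of length $\leq\pi$ and circles of length $\leq2\pi$, and $\A^0(1)$ consists of a point and $\Sp^0$. The empty space has dimension $-1$. The join is defined through Euclidean cones by $C(X*Y)=C(X)\times C(Y)$, so that $X*\emptyset=X$ and $\dim X*Y=\dim X+\dim Y+1$. For $X,Y\subset M$, ``$M=X*Y$'' means that the inclusions extend to an isometry from $X*Y$ onto $M$. We put
$$\rad X=\min_{x\in X}\max_{y\in X}|xy|,\qquad S^{\geq\frac\pi2}=\{x\in M:\ |xs|\geq\tfrac\pi2\text{ for all }s\in S\}.$$

\begin{defn}
A finite subset of $M$ is {\it small} if it is empty or lies in an open ball of radius $\frac\pi2$. A {\it circuit} is a finite subset which is not small, but whose proper subsets are all small.
\end{defn}

Our first result involves no separation condition.

\begin{thmA}
Let $Q$ be a circuit in $M\in\A^n(1)$. Put $Y=Q^{\geq\frac\pi2}$ (possibly empty) and $X=Y^{\geq\frac\pi2}\supset Q$. Then
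$$M=X*Y,\qquad \rad X>\frac\pi2,\qquad \dim X\leq\#Q-2.$$
In particular, $X$ is homeomorphic to a sphere.
\end{thmA}

A circuit of two points is a pair at distance $\pi$, and in that case Theorem A is the maximal diameter theorem. Conversely, if $M=X*Y$ and $\rad X>\frac\pi2$, then a sufficiently fine finite net in $X$ is not small. Thus {\it $M$ has a join factor of radius $>\frac\pi2$ if and only if some finite subset of $M$ is not small}. Finiteness is essential: the standard $\mathbb{RP}^n$ and $\mathbb{CP}^n$ lie in no open ball of radius $\frac\pi2$, yet have no such factor.

For separated subsets we obtain the following structure theorem.

\begin{thmB}
Let $Q$ be any $\frac\pi2$-separated set of $k$ points in $M\in\A^n(1)$. Let $Q_1,\cdots,Q_c$ be all the circuits contained in $Q$, and let $Q_0$ be the set of the remaining points of $Q$. Then $Q_1,\cdots,Q_c$ are pairwise disjoint, and
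$$M=X_1*\cdots*X_c*Y,$$
where

\noindent{\rm(i)} for $1\leq i\leq c$, $X_i$ contains $Q_i$, has radius $>\frac\pi2$, and is homeomorphic to the sphere of dimension $\#Q_i-2$;

\noindent{\rm(ii)} $Y$ (possibly empty) contains $Q_0$ as a small subset, and $\#Q_0\leq\dim Y+1$.

\noindent Consequently $c\geq k-n-1$, with equality if and only if $\#Q_0=\dim Y+1$.
\end{thmB}

So $n+3$ points already force a nontrivial isometric splitting. The bounds in Theorems \ref{basic}(ii) and \ref{ssw} become the cases $s=1$ and $s=2$ of one sharp estimate.

\begin{corC}
In Theorem B, let $s\geq1$ be an integer such that every subset of $Q$ with at most $s$ points is small. Then
$$k\leq n+1+\left\lfloor\frac{n+1}s\right\rfloor.$$
This is sharp for all $n$ and $s$, and equality holds if and only if $c=\lfloor\frac{n+1}s\rfloor$ and $\#Q_0=\dim Y+1$. For $s=2$ and $n\geq1$, the spaces in which equality can be attained are exactly
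$$S^1_1*\cdots*S^1_l\quad\text{for }n=2l-1,$$
$$S^1_1*\cdots*S^1_l*\{q\},\quad S^1_1*\cdots*S^1_l*\Sp^0,\quad S^1_1*\cdots*S^1_{l-1}*N\quad\text{for }n=2l,$$
where the circles have lengths in $[\frac{3\pi}2,2\pi]$, and $N\in\A^2(1)$ is a topological sphere containing a $\frac\pi2$-separated circuit of four points.
\end{corC}

In particular, the first alternative in Theorem \ref{ssw}(ii) always holds. For Riemannian manifolds, the number $\lfloor\frac32(n+1)\rfloor$ in Theorem \ref{ssw}(iii) can be replaced by $n+3$.

\begin{corD}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ with sectional curvature $\geq1$, not isometric to $\Sp^n$. Then any $n+1$ points of $M$ lie in an open ball of radius $\frac\pi2$, and a $\frac\pi2$-separated subset of $M$ has at most $n+2$ points.
\end{corD}

These results are optimal. Rescale $\Sp^m$ ($m\geq1$) by a factor $\rho<1$ with $\rho\arccos(\frac{-1}{m+1})>\frac\pi2$. The $m+2$ vertices of a regular simplex then form a $\frac\pi2$-separated circuit, and this persists under $C^2$-small changes of the metric. Hence neither number in Corollary D can be improved, and the factors $X_i$ of positive dimension are not metrically rigid. Moreover, any spaces $X_i$ carrying $\frac\pi2$-separated circuits of $\dim X_i+2$ points, joined with an arbitrary $Y$, give an instance of Theorem B.

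Theorem A rests on a splitting criterion (Theorem \ref{split}): {\it a set of the form $S^{\geq\frac\pi2}$ is a join factor of $M$ as soon as its own radius is $>\frac\pi2$}. Such dual convex sets go back to Gromoll and Grove ([GG]). The closest earlier result known to us is due to Rong and Wang ([RW]): if two compact convex sets without boundary are at least $\frac\pi2$ apart and their dimensions add up to $n-1$, then $M$ is a finite quotient of a join. As noted in [SSW1, Remark A.2], it is a join if one of the two sets has radius $>\frac\pi2$. Our criterion assumes nothing about dimensions or boundaries. For other rigidity statements involving radius $>\frac\pi2$, see the Weak Inner Regularity Theorem of Grove and Petersen ([GP2]) and Lytchak's work on submetries ([Ly]).

\vskip2mm

We now list our tools. A geodesic is always a shortest path, parametrized with constant speed. We freely use the Toponogov Comparison Theorem (TCT), the first variation formula, and the basic facts on cones, convex subsets and tangent cones ([BGP], [BBI]). We also need three further results.

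\begin{theorem}[Radius Sphere Theorem, {[GP1]}]\label{radius}
If $X\in\A^m(1)$ and $\rad X>\frac\pi2$, then $X$ is homeomorphic to $\Sp^m$.
\end{theorem}

\begin{theorem}[{[OS]}]\label{cut}
Let $q$ be a point of an Alexandrov space of finite dimension $m\geq1$. Then $\mathcal H^m$-almost every point is an interior point of a geodesic starting at $q$.
\end{theorem}

\begin{theorem}[gradient flow, {[AKP, Chapter 16]}; cf. {[Pe]}]\label{flow}
Let $K$ be a complete finite-dimensional Alexandrov space with curvature $\geq0$ and metric $d$. Let $f:K\to\mathbb R$ be Lipschitz and concave along geodesics. Then its gradient flow $(t,x)\mapsto\Phi^t(x)$ is a continuous map $[0,\infty)\times K\to K$ with $\Phi^0=\mathrm{id}$, and each $\Phi^t$ is $1$-Lipschitz. Each curve $x_t=\Phi^t(x)$ is Lipschitz, and for every $p\in K$ and almost all $t$,
$$\frac{d}{dt}\,\frac12d(x_t,p)^2\leq f(x_t)-f(p).$$
\end{theorem}

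Theorem A is proved in Section 1, and Theorem B and the two corollaries in Section 2. The Appendix contains the proofs of two auxiliary statements, Lemmas \ref{retract} and \ref{mv}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem A}

We work in the Euclidean cone $K=C(M)$, an $(n+1)$-dimensional Alexandrov space with curvature $\geq0$. Let $o$ be its vertex and $d$ its metric, put $|x|=d(o,x)$, and identify $M$ as a set with $\{|x|=1\}$. Define
$$\ip xy=\tfrac12\left(|x|^2+|y|^2-d(x,y)^2\right).$$
This is symmetric and positively homogeneous in each variable, and $\ip pq=\cos|pq|$ for $p,q\in M$. So a finite set $S\subset M$ is small if and only if some $w\in K$ satisfies $\ip wq>0$ for all $q\in S$.

\subsection{Some preparations on the cone}

The function $\ip\cdot y$ is $|y|$-Lipschitz, because $\ip xy=\lim_{r\to\infty}(r-d(x,ry))$ when $|y|=1$. A geodesic $x_t$, $t\in[0,1]$, of a Euclidean cone lies in a flat sector or passes through the vertex, so
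\begin{equation}\label{norm}
|x_t|^2=(1-t)|x_0|^2+t|x_1|^2-t(1-t)\,d(x_0,x_1)^2.
\end{equation}
Hence TCT, for this geodesic and a point $y\in K$, takes the form
\begin{equation}\label{convex}
\ip{x_t}y\leq(1-t)\ip{x_0}y+t\ip{x_1}y.
\end{equation}
Thus $\ip\cdot y$ is convex. It is affine along the geodesic precisely when the distances $d(x_t,y)$ are the same as in the Euclidean comparison triangle.

\begin{lemma}\label{recip}
Let $\gamma$ be a geodesic from $p$ to $y$ and $\sigma$ a geodesic from $p$ to $z$ in $K$. Assume one of the following:

\noindent{\rm(i)} $\ip\cdot z$ is affine along $\gamma$, and $\sigma$ is the only geodesic from $p$ to $z$;

\noindent{\rm(ii)} $\gamma$ extends beyond $p$ to a geodesic along which $\ip\cdot z$ is affine.

\noindent Then $\ip\cdot y$ is affine along $\sigma$.
\end{lemma}

\begin{proof}
This is trivial if $p\in\{y,z\}$. Otherwise let $\alpha$ be the angle between $\gamma$ and $\sigma$, and let $\tilde\alpha$ be the comparison angle at $p$ of the triple $y,p,z$. By the hypothesis, the derivative of $d(\cdot,z)$ at $p$ along $\gamma$, with respect to arc length, is $-\cos\tilde\alpha$. In case (i), the first variation formula gives $\alpha=\tilde\alpha$.

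In case (ii), let $\alpha'$ and $\tilde\alpha'$ be the corresponding angles for the part of the geodesic beyond $p$. The hypothesis gives $\tilde\alpha+\tilde\alpha'=\pi$. Since $\alpha+\alpha'=\pi$, $\alpha\geq\tilde\alpha$ and $\alpha'\geq\tilde\alpha'$, we again get $\alpha=\tilde\alpha$.

By the hinge form of TCT, the distance from $y$ to any point of $\sigma$ is now at most the corresponding distance in the comparison triangle. The opposite inequality always holds, so $\ip\cdot y$ is affine along $\sigma$.
\end{proof}

For $S\subset K$ put
$$S^\circ=\{x\in K:\ \ip xs\leq0\text{ for all }s\in S\}.$$
We call such sets {\it polar cones}; this includes $K=\emptyset^\circ$. Clearly $S\subset S^{\circ\circ}$, the operation $S\mapsto S^\circ$ reverses inclusions, and an intersection of polar cones is a polar cone. For $S\subset M$ we have $S^\circ\cap M=S^{\geq\frac\pi2}$. By (\ref{convex}), a polar cone $B$ is a closed subcone containing every geodesic between two of its points. So $B$ is an Alexandrov space, and $B\cap M\in\A^{\dim B-1}(1)$ unless $B=\{o\}$.

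We say that a polar cone $B$ is {\it wide} if for every $b\in B\setminus\{o\}$ there is $b'\in B$ with $\ip b{b'}<0$. For $B\neq\{o\}$ this means exactly that $\rad(B\cap M)>\frac\pi2$.

Next we construct substitutes for subtraction and orthogonal projection. Suppose that the function $f$ in Theorem \ref{flow} is positively homogeneous on our cone $K$. Integrating the inequality there with $p=rv$ gives
$$\tfrac12\left(|x_t|^2-|x|^2\right)-r\left(\ip{x_t}v-\ip xv\right)\leq\int_0^tf(x_\tau)\,d\tau-rtf(v).$$
Letting $r\to\infty$ and putting $r=0$, respectively, we obtain
\begin{equation}\label{homog}
\ip{x_t}v\geq\ip xv+tf(v),\qquad |x_t|^2\leq|x|^2+2\int_0^tf(x_\tau)\,d\tau.
\end{equation}

For $y\in K$, let $\Phi_y$ be the gradient flow of $-\ip\cdot y$, and put
$$x\ominus y=\Phi^1_y(x).$$
This is modelled on polar vectors and on the gradient flow proof of the splitting theorem ([Pe], [AKP]).

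\begin{lemma}\label{minus}
For all $x,y,v\in K$ and $t\geq0$ we have $\ip{\Phi^t_y(x)}v\geq\ip xv-t\ip yv$. Moreover,
$$\ip{x\ominus y}v\geq\ip xv-\ip yv\qquad\text{and}\qquad|x\ominus y|\leq d(x,y).$$
\end{lemma}

\begin{proof}
The first two inequalities are instances of (\ref{homog}). Taking $v=y$ in the first one and using the second part of (\ref{homog}), we get
$$|x\ominus y|^2\leq|x|^2+2\int_0^1\left(\tau|y|^2-\ip xy\right)d\tau=d(x,y)^2,$$
which is the third.
\end{proof}

The projection is a version of the Sharafutdinov retraction (cf. [Pe]); it is constructed in the Appendix.

\begin{lemma}\label{retract}
For every polar cone $B$ there is a $1$-Lipschitz retraction $R_B:K\to B$ such that $\ip{R_Bx}b\geq\ip xb$ for all $x\in K$ and $b\in B$.
\end{lemma}

In particular, applying $R_B$ to a point which witnesses smallness, we see that
\begin{equation}\label{center}
\text{if $S\subset B\cap M$ is small, then some $w\in B$ has $\ip wq>0$ for all $q\in S$.}
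\end{equation}

\subsection{A splitting criterion}

\begin{theorem}\label{split}
Let $B$ be a wide polar cone in $K$, and let $A=B^\circ$. Then there is an isometry of $A\times B$ onto $K$, written $(a,b)\mapsto a+b$, such that $a+o=a$, $o+b=b$ and
\begin{equation}\label{add}
\ip{a+b}y=\ip ay+\ip by\qquad\text{for all }y\in K.
\end{equation}
In particular $\ip ab=0$ for $a\in A$ and $b\in B$, and $M=(B\cap M)*(A\cap M)$.
\end{theorem}

\begin{proof}
We proceed in three claims.

\vskip1mm
\noindent{\bf Claim 1}: {\it If $x,y\in K$ satisfy $\ip x\cdot\geq\ip y\cdot$ on $B$, then $\ip x\cdot=\ip y\cdot$ on $B$, and $x\ominus y\in A$.}

Put $z=x\ominus y$. By Lemmas \ref{retract} and \ref{minus},
$$\ip{R_Bz}b\geq\ip zb\geq\ip xb-\ip yb\geq0\qquad\text{for all }b\in B.$$
As $B$ is wide, $R_Bz=o$. So every term of this chain vanishes, which proves the claim.

Applying Claim 1 to the pairs $(o,a)$ and $(R_Bx,x)$, we get
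\begin{equation}\label{orth}
\ip ab=0,\qquad\ip{R_Bx}b=\ip xb\qquad(a\in A,\ b\in B,\ x\in K).
\end{equation}

\noindent{\bf Claim 2}: {\it For every $x\in K$, the point $\frac12x$ is a midpoint between some $a\in A$ and some $b\in B$.}

Put $b=R_Bx$ and $a=x\ominus b$. By (\ref{orth}) and Claim 1, $a\in A$ and $\ip xb=|b|^2$. We apply Lemma \ref{minus} with $v=x$, then with $v=a$, and finally use its norm estimate:
$$|x|^2-|b|^2\leq\ip ax\leq|a|^2\leq d(x,b)^2=|x|^2-|b|^2.$$
Hence $\ip xa=|a|^2$ and $d(a,b)^2=|a|^2+|b|^2=|x|^2$. It follows that
$$d(\tfrac12x,a)^2=\tfrac14|x|^2-\ip xa+|a|^2=\tfrac14d(a,b)^2,$$
and the same holds for $d(\frac12x,b)^2$.

\vskip1mm
\noindent{\bf Claim 3}: {\it Any $a\in A$ and $b\in B$ are joined by exactly one geodesic.}

This is clear if $a=o$ or $b=o$. Otherwise each geodesic from $a$ to $b$ lies in the cone over a geodesic of $M$ of length $\frac\pi2$, which is an isometrically embedded Euclidean quadrant. Suppose that there are two such quadrants. For $\epsilon\geq0$, let $x_\epsilon$ and $x'_\epsilon$ be the vector sums of $a$ and $\epsilon b$ in them. These points trace out two different rays from $a$ with speed $|b|$. By TCT the angle $\theta$ between the rays is positive.

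Let $m_\epsilon$ be a midpoint between $x_\epsilon$ and $x'_\epsilon$. Both $\frac12x_\epsilon$ and $\frac12x'_\epsilon$ are midpoints between $a$ and $\epsilon b$. So (\ref{convex}), used twice, gives
$$\ip{m_\epsilon}\cdot\leq\ip a\cdot+\ip{\epsilon b}\cdot=\ip{\epsilon b}\cdot\qquad\text{on }B.$$
By Claim 1 this is an equality; in particular $\ip{m_\epsilon}b=\epsilon|b|^2$. Since $\ip ab=0$ and $\ip\cdot b$ is $|b|$-Lipschitz,
\begin{equation}\label{far}
d(a,m_\epsilon)\geq\epsilon|b|.
\end{equation}
Now rescale the metric by $\epsilon^{-1}$ and let $\epsilon\to0$. Along a subsequence, $x_\epsilon,x'_\epsilon,m_\epsilon$ converge to points $v,v',\mu$ of the tangent cone at $a$. Here $|v|=|v'|=|b|$, the distance from $v$ to $v'$ is $2|b|\sin\frac\theta2$, and $\mu$ is a midpoint between them. By (\ref{norm}), $|\mu|=|b|\cos\frac\theta2<|b|$. This contradicts (\ref{far}), and Claim 3 follows.

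\vskip1mm
For $a\in A$ and $b\in B$, define $a+b$ to be twice the midpoint of the geodesic from $a$ to $b$. Let $y\in K$, and let $y_t$, $t\in[0,1]$, be a geodesic from $a$ to $y$. By (\ref{convex}) and (\ref{orth}) we have $\ip{y_t}\cdot\leq\ip{ty}\cdot$ on $B$, and by Claim 1 this is an equality. So $\ip\cdot b$ is affine along $y_t$. By Claim 3 and Lemma \ref{recip}(i), $\ip\cdot y$ is affine along the geodesic from $a$ to $b$. This proves (\ref{add}). (Uniqueness of geodesics is used in a similar way in the join criterion of [SSW2].)

Using (\ref{add}) in both variables, together with (\ref{orth}), we get
$$\ip{a+b}{a'+b'}=\ip a{a'}+\ip b{b'}.$$
Hence $(a,b)\mapsto a+b$ preserves distances. It is onto by Claims 2 and 3.
\end{proof}

\subsection{Proof of the splitting in Theorem A}

In the rest of this section, $Q$ is a circuit and $B=Q^{\circ\circ}$. Then $B^\circ=Q^\circ$, so the sets in Theorem A are $X=B\cap M$ and $Y=B^\circ\cap M$. By Theorem \ref{split}, the following proposition gives both $\rad X>\frac\pi2$ and $M=X*Y$.

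\begin{prop}\label{wide}
The polar cone $B$ is wide.
\end{prop}

\begin{proof}
If not, there is $z\in B\setminus\{o\}$ with $\ip z\cdot\geq0$ on $B$, and in particular on $Q$. Put
$$J=\{q\in Q:\ \ip zq=0\}.$$
Then $J\neq\emptyset$, because $Q$ is not small. Also $J\neq Q$, since otherwise $z\in Q^\circ\cap Q^{\circ\circ}=\{o\}$. Hence $J$ is small.

Consider $D=J^{\circ\circ}\subset B$. As $z\in J^\circ$, we have $\ip z\cdot\leq0$ on $D$, and therefore
\begin{equation}\label{vanish}
\ip z\cdot=0\quad\text{on }D.
\end{equation}
By (\ref{center}), the set $U=\{w\in D:\ip wq>0\text{ for all }q\in J\}$ is nonempty. It is open in the Alexandrov space $D$, so it has positive measure there. Since $J$ is finite, Theorem \ref{cut} provides a point $w\in U$ which, for every $q\in J$, is an interior point of a geodesic of $D$ starting at $q$.

Fix one geodesic $\sigma:[0,1]\to K$ from $w$ to $z$. By (\ref{vanish}), Lemma \ref{recip}(ii) applies with $p=w$ and $y=q$, for each $q\in J$. It gives
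$$\ip{\sigma(t)}q=(1-t)\ip wq>0\qquad(q\in J,\ t<1).$$
For $q\in Q\setminus J$ we have $\ip zq>0$, so $\ip{\sigma(t)}q>0$ for $t$ close to $1$. As $Q$ is finite, a single $t<1$ works for all $q\in Q$. Thus $Q$ is small, a contradiction.
\end{proof}

\subsection{Estimating $\dim X$ in Theorem A}

We need two more lemmas.

\begin{lemma}\label{contract}
If a polar cone $D\subset B$ is not wide, then $D\cap M$ is contractible.
\end{lemma}

\begin{proof}
Choose $z\in D\setminus\{o\}$ with $\ip z\cdot\geq0$ on $D$. Since $B$ is wide, there is $x\in B$ with $\ip xz<0$. For $y\in D\cap M$ and $t\in[0,1]$, put
$$h_t(y)=R_D\left(\Phi_x^t((1-t)y)\right)\in D.$$
This is continuous in $(t,y)$, $h_0(y)=y$, and $h_1$ is constant. For $t>0$, Lemmas \ref{retract} and \ref{minus} give
$$\ip{h_t(y)}z\geq(1-t)\ip yz-t\ip xz>0.$$
So $h_t(y)$ is never $o$, and $h_t/|h_t|$ is a contraction of $D\cap M$.
\end{proof}

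Let $\tilde H^*$ be reduced \v Cech cohomology with integer coefficients. As usual, $\tilde H^j(\emptyset)$ is $\mathbb Z$ for $j=-1$ and zero otherwise. The next lemma is a standard fact of Helly type; see the Appendix.

\begin{lemma}\label{mv}
Let $F_1,\cdots,F_r$ $(r\geq1)$ be compact subsets of a metric space with $\tilde H^m(F_1\cup\cdots\cup F_r)\neq0$. Then $\tilde H^{m+1-\#I}(\bigcap_{i\in I}F_i)\neq0$ for some nonempty $I\subset\{1,\cdots,r\}$.
\end{lemma}

Since $\dim X=\dim B-1$, the case $E=B$ of the following proposition completes the proof of Theorem A. (That $X$ is a topological sphere follows from Theorem \ref{radius}.)

\begin{prop}
Let $E\subset B$ be a wide polar cone with $E\neq\{o\}$, and put $Q_E=Q\setminus E^\circ$. Then $\dim E\leq\#Q_E-1$.
\end{prop}

\begin{proof}
The set $Q_E$ is nonempty, for otherwise $E\subset Q^\circ\cap B=\{o\}$. We use induction on $\#Q_E$.

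\vskip1mm
\noindent{\bf Claim}: {\it The compact sets $F_q=E\cap\{q\}^\circ\cap M$, $q\in Q_E$, cover $E\cap M$.}

Suppose that some $x\in E$ has $\ip xq>0$ for all $q\in Q_E$. The set $Q\cap E^\circ$ is a proper subset of $Q$, hence small. By (\ref{center}) there is $w\in E^\circ$ with $\ip wq>0$ for all $q\in Q\cap E^\circ$. Theorem \ref{split}, applied to $E$, shows that $\ip xq=0$ for these $q$, and that
$$\ip{\epsilon w+x}q=\epsilon\ip wq+\ip xq\qquad\text{for all }q\in Q.$$
For small $\epsilon>0$ all these numbers are positive. This is impossible because $Q$ is not small, so the claim holds.

\vskip1mm
By Theorem \ref{radius}, $E\cap M$ is a sphere of dimension $\dim E-1$. By the claim and Lemma \ref{mv}, there is a nonempty $I\subset Q_E$ such that the polar cone $D=E\cap I^\circ$ satisfies
\begin{equation}\label{cohom}
\tilde H^{\dim E-\#I}(D\cap M)\neq0.
\end{equation}
If $D=\{o\}$, this says that $\dim E=\#I-1\leq\#Q_E-1$.

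If $D\neq\{o\}$, then $D$ is wide by (\ref{cohom}) and Lemma \ref{contract}. So $D\cap M$ is a sphere, and (\ref{cohom}) yields $\dim D-1=\dim E-\#I$. Since $D^\circ\supset E^\circ\cup I$, we have $Q_D\subset Q_E\setminus I$. The inductive hypothesis applies to $D$, and gives
$$\dim E=\dim D-1+\#I\leq\#Q_D-2+\#I\leq\#Q_E-2.$$
This finishes the induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorem B and Corollaries C and D}

We begin with two elementary lemmas.

\begin{lemma}\label{count}
A small $\frac\pi2$-separated subset $S$ of $N\in\A^m(1)$ has at most $m+1$ points.
\end{lemma}

\begin{proof}
This is clear if $m=0$ or $\#S\leq1$. Otherwise choose $w\in N$ with $|wq|<\frac\pi2$ for all $q\in S$. Then $w\notin S$. Choose a geodesic from $w$ to each point of $S$. For different $q,q'\in S$, TCT gives
$$0\geq\cos|qq'|\geq\cos|wq|\cos|wq'|+\sin|wq|\sin|wq'|\cos\angle qwq',$$
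so $\angle qwq'>\frac\pi2$. Now apply Theorem \ref{basic}(i) to the space of directions $\Sigma_wN\in\A^{m-1}(1)$.
\end{proof}

\begin{lemma}\label{joinsmall}
Let $M=X*Y$. A finite set $S\subset X\cup Y$ is small in $M$ if and only if $S\cap X$ is small in $X$ and $S\cap Y$ is small in $Y$.
\end{lemma}

\begin{proof}
For $w=(u,v)\in C(X)\times C(Y)$ we have $\ip wq=\ip uq$ if $q\in X$, and $\ip wq=\ip vq$ if $q\in Y$.
\end{proof}

\noindent{\bf Proof of Theorem B}:

We use induction on $k$. If $Q$ contains no circuit, then it is small. We take $Y=M$, and (ii) is Lemma \ref{count}.

Otherwise apply Theorem A to $Q_1$. It gives $M=X_1*Y_1$, where $Y_1=Q_1^{\geq\frac\pi2}$, and $X_1\supset Q_1$ is a topological sphere of radius $>\frac\pi2$ with $\dim X_1\leq\#Q_1-2$. Removing one point from $Q_1$ leaves a set which is small in $M$, hence in $X_1$ by Lemma \ref{joinsmall}. So Lemma \ref{count} gives $\#Q_1-1\leq\dim X_1+1$, and therefore
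$$\dim X_1=\#Q_1-2.$$

Since $Q$ is $\frac\pi2$-separated, $Q\setminus Q_1\subset Y_1$. By Lemma \ref{joinsmall}, a circuit contained in $Q$ lies entirely in $X_1$ or entirely in $Y_1$. In the first case it is $Q_1$. The circuits of the second kind are exactly the circuits of the space $Y_1$ contained in $Q\setminus Q_1$. If $Y_1$ is empty, the decomposition is complete. If not, we apply the inductive hypothesis to $Q\setminus Q_1\subset Y_1$. This proves the disjointness, the decomposition, (i) and (ii).

Finally,
\begin{equation}\label{dims}
n+1=\sum_{i=1}^c(\#Q_i-1)+(\dim Y+1).
\end{equation}
The right side equals $k-c+(\dim Y+1-\#Q_0)$, so the last assertion follows from (ii). \hfill$\Box$

\vskip2mm

\noindent{\bf Proof of Corollary C}:

Each circuit in $Q$ has at least $s+1$ points, so $cs\leq n+1$ by (\ref{dims}). Together with the last assertion of Theorem B, this gives the bound and the criterion for equality.

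For sharpness write $n+1=as+r$ with $0\leq r<s$, and $\mathbb R^{n+1}=(\mathbb R^s)^a\times\mathbb R^r$. Take the $s+1$ vertices of a regular simplex inscribed in the unit sphere of each factor $\mathbb R^s$, and an orthonormal basis of $\mathbb R^r$. These $n+1+a$ points of $\Sp^n$ are $\frac\pi2$-separated. Any $s$ or fewer of them are linearly independent, and so form a small set.

Now let $s=2$, and assume equality. For both $n=2l-1$ and $n=2l$ we have $c=l$, and $\#Q_i\geq3$ for $1\leq i\leq l$. If $\#Q_i=3$, then $X_i$ is a circle containing three $\frac\pi2$-separated points, so its length is in $[\frac{3\pi}2,2\pi]$. For $n=2l-1$, (\ref{dims}) forces $Y=\emptyset$ and $\#Q_i=3$ for all $i$. For $n=2l$ it leaves two possibilities. Either every $Q_i$ has three points and $Y$ is a point or $\Sp^0$, or $Y=\emptyset$, one $Q_i$ has four points and the others have three. These are the listed spaces.

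Conversely, in a listed space take three equally spaced points on each circle. For $n=2l$, add one point of the $0$-dimensional factor, or the circuit in $N$. The resulting set is $\frac\pi2$-separated, has no pair at distance $\pi$, and attains the bound. \hfill$\Box$

\begin{remark}
For $s\geq3$, equality in Corollary C allows a factor $Y$ of dimension at most $s-2$ containing a small $\frac\pi2$-separated set of $\dim Y+1$ points. We do not classify these spaces $Y$. Those of diameter $\frac\pi2$ are described in [GM] and [SSW1, Theorem D].
\end{remark}

\noindent{\bf Proof of Corollary D}:

We first show that $M$ is not a join $X*Y$ of two nonempty spaces. Suppose it is. Since $M$ is a closed Riemannian manifold, the tangent cone of $C(M)=C(X)\times C(Y)$ at any point other than the vertex is $\mathbb R^{n+1}$. At $(x,o)$ with $x\in X$, this tangent cone has $C(Y)$ as a metric factor. So $C(Y)$ is a Euclidean space, and by symmetry so is $C(X)$. Hence $M$ is isometric to $\Sp^n$, contrary to the assumption.

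A set of at most $n+1$ points which is not small would contain a circuit. Theorem A would then give $M=X*Y$ with $0\leq\dim X\leq n-1$, so both factors would be nonempty. A $\frac\pi2$-separated set of at least $n+3$ points would give $c\geq2$ in Theorem B. Both are excluded by the previous paragraph. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Appendix}

\noindent{\bf Proof of Lemma \ref{retract}}:

Write $B=S^\circ$ with $S\subset M$, and put
$$f(x)=-\sup_{s\in S\cup\{o\}}\ip xs.$$
This function is concave, $1$-Lipschitz, positively homogeneous and nonpositive, and $B=f^{-1}(0)$. Let $x_t=\Phi^t(x)$ be its gradient flow. By Theorem \ref{flow}, $d(x_t,b)$ is nonincreasing in $t$ for every $b\in B$. In particular the curve $x_t$ is bounded, and the points of $B$ are fixed.

By the second inequality in (\ref{homog}), $\int_0^\infty|f(x_t)|\,dt\leq\frac12|x|^2$. Closed bounded subsets of $K$ are compact, so there are $t_j\to\infty$ such that $x_{t_j}$ converges to a point of $B$. The distance from $x_t$ to this point is nonincreasing, so the whole curve converges to it. Call the limit $R_Bx$.

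As a pointwise limit of $1$-Lipschitz maps, $R_B$ is $1$-Lipschitz. For $b\in B$, the first inequality in (\ref{homog}) reads $\ip{x_t}b\geq\ip xb$, and we let $t\to\infty$. \hfill$\Box$

\vskip2mm

\noindent{\bf Proof of Lemma \ref{mv}}:

We use induction on $r$, the case $r=1$ being trivial. Put $G=F_1\cup\cdots\cup F_{r-1}$. For compact sets, \v Cech cohomology has the exact Mayer--Vietoris sequence ([ES])
$$\tilde H^{m-1}(G\cap F_r)\longrightarrow\tilde H^m(G\cup F_r)\longrightarrow\tilde H^m(G)\oplus\tilde H^m(F_r),$$
which by our convention remains exact when some of the sets are empty. If $\tilde H^m(F_r)\neq0$, take $I=\{r\}$. If $\tilde H^m(G)\neq0$, use the inductive hypothesis. Otherwise $\tilde H^{m-1}(G\cap F_r)\neq0$. Then the inductive hypothesis for the sets $F_i\cap F_r$, $i<r$, gives a nonempty $I'\subset\{1,\cdots,r-1\}$ with
$$\tilde H^{m-\#I'}\Big(F_r\cap\bigcap_{i\in I'}F_i\Big)\neq0,$$
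and we take $I=I'\cup\{r\}$. \hfill$\Box$

\end{document}
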